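\documentclass[12pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\LT}{\operatorname{LT}}
\newcommand{\vp}{\operatorname{val}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{defiA}{Definition}

\begin{document}

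\title[A short proof of the Berger--Sprang criterion]{A short proof of the Berger--Sprang criterion in $p$-adic Fourier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Berger and Sprang. For $F=\mathbf{Q}_{p^2}$, they showed that every function bounded by one on the character variety comes from an integral measure exactly when certain coefficients of Lubin--Tate power series span the integer-valued polynomials on $o_F$. We deduce both properties from the basic results of Schneider and Teitelbaum, by evaluating a bounded function at points where no cancellation can occur. We also show that the mod $\pi$ theorem of Berger and Sprang follows, for every $F$, from the Stone--Weierstrass theorem.
\end{abstract}


\maketitle

\tableofcontents

\setlength{\baselineskip}{17pt}

\section{Introduction}

Fix a finite extension $F$ of $\Qp$, and write $o_F$ for its valuation ring and $\pi$ for a uniformizer. The locally $F$-analytic characters $o_F \to \Cp^\times$ are the points of a rigid curve $\frX$ over $F$, the character variety of Schneider and Teitelbaum \cite{ST01}. Integration of characters embeds the algebra of measures $o_F \dcroc{o_F}$ into the ring $\Lambda_F(\frX)$ of those functions on $\frX$ that are defined over $F$ and bounded by $1$. Whether this embedding is onto is the question studied in \cite{AB24}, and Berger and Sprang \cite{BS25} related it to integer-valued polynomials.

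Write $\Int$ for the ring of $P \in F[T]$ that map $o_F$ into itself. Let $X$ be any coordinate on the Lubin--Tate group $\LT$ of $\pi$, with group law $\oplus$ and endomorphisms $[a]$. For $f \in o_F \dcroc{X}$, the coefficient of $X^n$ in $f([a](X))$ is the value at $a$ of a polynomial $c_{f,n} \in \Int$.

\begin{defiA}
The module $o_F \dcroc{X}^{\psi=0}$ consists of the $f \in o_F \dcroc{X}$ with $\sum_{[\pi](\eta)=0} f(X \oplus \eta)=0$. The $o_F$-span of the $c_{f,n}$, for all such $f$ and all $n \geq 0$, is denoted by $\Pol(o_F \dcroc{X}^{\psi=0})$.
\end{defiA}

\begin{theoA}
For $F=\QQ_{p^2}$, the equalities
\[ \Lambda_F(\frX) = o_F \dcroc{o_F} \qquad\text{and}\qquad \Pol(o_F \dcroc{X}^{\psi=0}) = \Int \]
both hold. In particular, they are equivalent.
\end{theoA}

The equivalence is the main theorem of \cite{BS25}. It is derived there from the Katz isomorphism and from a criterion involving regular bases (theorem 3.6.14 and corollary 4.2.19 of \cite{AB24}). The first equality has since been established twice, and it implies the second by remark 3.5 of \cite{BS25}, so that what is new here is the proof. Berger, Sprang and Steingart \cite{BSS26} treat quadratic fields. They show that the equation of $\frX$ in a polydisk has an irreducible symbol in a graded ring, deduce that quotient and spectral norms agree on suitable affinoids, and conclude by lifting and compactness. Colovi\'c \cite{Col26} treats all $F$. He combines the $\psi$-criterion of \cite{AB24}, Tate's estimates for normalized traces, and a refinement of the analytic boundary theorem of \cite{Ber24}.

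The second result of \cite{BS25} is the following, for which we also give a short proof.

\begin{theoB}
For every $F$, the map $\Pol(o_F \dcroc{X}^{\psi=0}) \to \Int/\pi\Int$ is onto.
\end{theoB}

Our proof of theorem A uses none of the tools just listed. Besides the description of $\frX$ in \cite{ST01}, it rests on the fact that terms with distinct valuations cannot cancel. Cutting a distribution along the cosets of $p^n o_F$ expresses its Fourier transform as a sum of $p^{2n}$ terms. We find a point at which the valuations of these terms lie in the $p^{2n}$ different classes of $p^{-n}\Gamma/\Gamma$, where $\Gamma \subset \mathbf{R}$ is free of rank $2$. A bound for the sum is then a bound for each term, and this makes the distribution a measure. Theorem B comes from the Stone--Weierstrass theorem, which replaces both the multiplicativity argument of \cite{BS25} and the Mahler bases of \cite{SI09}.

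Several ideas come from earlier work. Our point is a perturbation, by an element of irrational valuation, of one of the torsion points used in \cite{Col26}. The bound in prop \ref{bound} has the same shape as the bound on lifts in \S 3 of \cite{BSS26}, and we round it off in the same way, using the discreteness of $\vp(F^\times)$. The argument of \S\ref{secpol} is a version without bases of \S 4.2 of \cite{AB24} and remark 3.5 of \cite{BS25}. The first step of \S\ref{secmod}, passing to the annihilator of $\Pol$, also opens the argument of Ardakov sketched in \S 4 of \cite{BS25}.

\section{Notation}

Write $k$ for the residue field of $F$, $q$ for its cardinality and $e$ for the ramification index of $F$, and normalize $\vp$ by $\vp(p)=1$. We use the standard properties of $\LT$ (see \cite{LT65}). In particular $[\pi](X) \equiv X^q \bmod \pi$, the nonzero roots of $[\pi]$ have valuation $1/e(q-1)$, and $\vp(\log_{\LT}(z)) = \vp(z)$ whenever $\vp(z) > 1/e(q-1)$. We put $t = \log_{\LT}(X)$.

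Let $R$ be $o_F$ or $o_{\Cp}$, and set $\phi(f) = f([\pi](X))$. Each element of $R \dcroc{X}$ can be written as $\sum_{i=0}^{q-1} X^i \phi(f_i)$ with $f_i \in R \dcroc{X}$. The operator $\psi$ on $R \dcroc{X}$ is characterized by $\phi(\psi(f)) = \pi^{-1} \sum_{[\pi](\eta)=0} f(X \oplus \eta)$, so that $\psi(1) = q/\pi$ and
\begin{equation}
\label{eqproj}
\psi(f \cdot \phi(g)) = \psi(f) \cdot g.
\end{equation}
For $f = \sum_i b_i X^i \in \Cp \dcroc{X}$, the polynomials $c_{f,n} = \sum_{i \leq n} b_i \, c_{X^i,n} \in \Cp[T]$ still satisfy $f([a](X)) = \sum_n c_{f,n}(a) X^n$. From now on, $M$ stands for $o_F \dcroc{X}^{\psi=0}$.

\section{$p$-adic Fourier theory}

Let $D$ be the algebra of $F$-valued locally $F$-analytic distributions on $o_F$, let $\delta_a \in D$ be the Dirac measure at $a$, and let $\OO_F(\frX)$ be the ring of functions on $\frX$ defined over $F$. We need the following results of \cite{ST01} (theorem 2.3 and \S 3, in particular prop 3.1, lemma 3.4 and theorem 3.6; see also the summary in \S 1.3 of \cite{AB24}).

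\begin{theo}
\label{st}
There are a character $\tau : \Gal(\Qpbar/F) \to o_F^\times$ and an element $\Omega \in \Cp$ of valuation $1/(p-1) - 1/e(q-1)$, with $g(\Omega) = \tau(g)\Omega$ for all $g$, such that:
\begin{enumerate}
\item The series $E(X) = \exp(\Omega t)$ lies in $o_{\Cp} \dcroc{X}$. If $\kappa_z(a) = E([a](z))$, then $z \mapsto \kappa_z$ is an isomorphism over $\Cp$ from the open unit disk, with the law $\oplus$, to the group $\frX$.
\item Under this isomorphism, $\OO_F(\frX)$ consists of the series that converge on the disk and are fixed by the action $g * \sum_i b_i X^i = \sum_i g(b_i) \, [\tau(g)^{-1}](X)^i$ of $\Gal(\Qpbar/F)$.
\item The formula $\hat\mu(z) = \mu(\kappa_z)$ defines a ring isomorphism $\mu \mapsto \hat\mu$ from $D$ to $\OO_F(\frX)$.
\end{enumerate}
\end{theo}

Thus $\Lambda_F(\frX) = \OO_F(\frX) \cap o_{\Cp} \dcroc{X}$.

For the rest of this \S, we take $F = \QQ_{p^2}$. Choose a $\Zp$-basis $a_1, a_2$ of $o_F$; both elements are units. Put $x = \delta_{a_1} - 1$ and $y = \delta_{a_2} - 1$. Let $\zeta$ be a primitive $p$th root of unity. The character that sends $a_1$ to $\zeta$ and $a_2$ to $1$ has order $p$, so it is $\kappa_\eta$ for some $\eta$ of valuation $1/(q-1)$.

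Let $s$ be an \emph{irrational} number with $1/(q-1) < s < q/(q-1)$. Let $K$ be a complete algebraically closed extension of $\Cp$ containing an element $w$ of valuation $s$; such a field is obtained from a Gauss valuation on $\Cp(w)$. The element $u = \Omega \log_{\LT}(w)$ has valuation $\theta = s + \vp(\Omega)$, which is irrational and satisfies $1/(p-1) < \theta < p/(p-1)$. Put
\[ \Gamma = \ZZ \cdot \frac{1}{p-1} + \ZZ \cdot \theta. \]

\begin{lemm}
\label{valgamma}
If $f \in \OO_F(\frX)$, then $f(\eta \oplus w)$ is zero or has its valuation in $\Gamma$.
\end{lemm}

\begin{proof}
Write $f = \hat\mu$. The numbers $\mu(\kappa_\eta T^r)$ lie in $F(\zeta)$, and they are bounded because $\mu$ is continuous. If $z \in \Cp$ and $\vp(z) > 1/(q-1)$, then $\kappa_{\eta \oplus z}(T) = \kappa_\eta(T) \exp(T \cdot \Omega \log_{\LT}(z))$, and the coefficients of this exponential series in $T$ tend to $0$. Applying $\mu$ gives
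\[ f(\eta \oplus z) = \sum_{r \geq 0} \frac{\mu(\kappa_\eta T^r)}{r!} \cdot (\Omega \log_{\LT}(z))^r. \]
This is an identity of analytic functions on the disk $\vp(z) > 1/(q-1)$, so it also holds at $z = w$. There the $r$th term, if nonzero, has its valuation in $r\theta + \ZZ/(p-1)$. These sets are pairwise disjoint, so the valuation of the sum is that of one of its terms.
\end{proof}

\begin{lemm}
\label{valxy}
For each $n \geq 1$, there is a $z \in \MM_K$ with $[p^n](z) = \eta \oplus w$, and it satisfies
\[ \vp(\hat{x}(z)) = \frac{1}{p^n(p-1)}, \qquad \vp(\hat{y}(z)) = \frac{\theta}{p^n}. \]
\end{lemm}

\begin{proof}
The point $z$ exists by Weierstrass preparation. We have
\[ (1+\hat{x}(z))^{p^n} - 1 = \zeta \exp(a_1 u) - 1, \qquad (1+\hat{y}(z))^{p^n} - 1 = \exp(a_2 u) - 1, \]
and these elements have valuations $1/(p-1)$ and $\theta$. Now apply the following fact $n$ times: if $b \in \MM_K$ and $b' = (1+b)^p - 1$ has valuation less than $p/(p-1)$, then $\vp(b) = \vp(b')/p$. Indeed $b' \equiv b^p \bmod pb$, so the hypothesis forces $\vp(b) < 1/(p-1)$, and then $\vp(b^p) < \vp(pb)$.
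\end{proof}

If $\mu \in D$, let $\mu_n = \sum_{a \bmod p^n} \mu(a + p^n o_F) \cdot \delta_a$ be its image in the group ring $F[o_F/p^n o_F]$. The monomials $x^i y^j$ with $0 \leq i,j < p^n$ form a basis of this ring.

\begin{prop}
\label{bound}
If $\hat\mu \in \Lambda_F(\frX)$ and $\mu_n = \sum_{0 \leq i,j < p^n} m_{i,j} x^i y^j$, then
\[ \vp(m_{i,j}) \geq - \frac{i+j}{p^n(p-1)}. \]
\end{prop}

\begin{proof}
For $0 \leq i,j < p^n$, restrict $\mu$ to the coset $i a_1 + j a_2 + p^n o_F$, and identify this coset with $o_F$ through $b \mapsto i a_1 + j a_2 + p^n b$. This gives a distribution $\mu_{i,j} \in D$. Define $f_{i,j} \in \OO_F(\frX)$, for $0 \leq i,j < p^n$, by the polynomial identity $\sum (1+A)^i (1+B)^j \hat\mu_{i,j} = \sum A^i B^j f_{i,j}$. Then $f_{i,j}(0) = m_{i,j}$, and since $\kappa_z(a + p^n b) = \kappa_z(a) \kappa_{[p^n](z)}(b)$, we have
\[ \hat\mu(X) = \sum_{0 \leq i,j < p^n} \hat{x}(X)^i \, \hat{y}(X)^j \, f_{i,j}([p^n](X)). \]

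Evaluate this at the point $z$ of lemma \ref{valxy}. The valuations of $\hat{x}(z)$ and $\hat{y}(z)$ form a basis of $p^{-n}\Gamma$. By lemma \ref{valgamma}, the valuations of the nonzero terms on the right are therefore pairwise distinct modulo $\Gamma$. As $\vp(\hat\mu(z)) \geq 0$, each term has valuation $\geq 0$.

Write $f_{i,j}(\eta \oplus X) = \sum_r b_r X^r$; the $b_r \in \Cp$ do not depend on $s$. Since $s$ is irrational, the nonzero $b_r w^r$ have distinct valuations, and so for every $r$
\[ \vp(b_r) + rs \geq \vp(f_{i,j}(\eta \oplus w)) \geq - \frac{i}{p^n(p-1)} - \frac{j\theta}{p^n}. \]
Let $s$ decrease to $1/(q-1) = \vp(\eta)$, so that $\theta$ tends to $1/(p-1)$. We find that the stated bound holds for each term of the sum $m_{i,j} = f_{i,j}(0) = \sum_r b_r \cdot [-1](\eta)^r$.
\end{proof}

\begin{theo}
\label{measure}
For $F = \QQ_{p^2}$, every element of $\Lambda_F(\frX)$ comes from $o_F \dcroc{o_F}$.
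\end{theo}

\begin{proof}
Take $\hat\mu \in \Lambda_F(\frX)$ and $n \geq 1$. With $m_{i,j} \in F$ as in prop \ref{bound}, we have $\mu_{n-1} = \sum m_{i,j} x^i y^j$ in $F[o_F/p^{n-1} o_F]$. If $i,j < p^{n-1}$, then $\vp(m_{i,j}) > -1$, so $m_{i,j} \in o_F$. Otherwise $x^i y^j$ is divisible by $p$ in $\ZZ[o_F/p^{n-1} o_F]$, and $\vp(m_{i,j}) > -2$ gives $p \cdot m_{i,j} \in o_F$. Hence $\mu_{n-1}$ has coefficients in $o_F$ for all $n$, and some $\nu \in o_F \dcroc{o_F}$ agrees with $\mu$ on the locally constant functions.

The series $\hat\mu - \hat\nu$ then vanishes at all torsion points of $\LT$, so it is divisible in $o_{\Cp} \dcroc{X}$ by $[p^n](X) = p^n X + \cdots$ for all $n$. If it were nonzero, its first nonzero coefficient would be divisible by every power of $p$. Hence $\hat\mu = \hat\nu$.
\end{proof}

\begin{rema}
The argument works because the rank of $\Gamma$ equals $[F:\Qp]$. It does not apply in degree $3$ or more, for which see \cite{Col26}.
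\end{rema}

\section{Pol and Int}
\label{secpol}

We now obtain the second equality of theorem A by duality, using a standard form of the Hahn--Banach theorem.

\begin{lemm}
\label{separ}
Let $N$ be an $o_F$-submodule of an $F$-vector space $V$. If $v \in V \setminus N$, there is an $F$-linear form $h$ on $V$ with $h(N) \subset o_F$ and $h(v) \notin o_F$.
\end{lemm}

\begin{proof}
The submodule of $V/N$ generated by $v$ maps onto $\pi^{-1} o_F/o_F$. As $F/o_F$ is an injective $o_F$-module, we get a map $\bar{h} : V \to F/o_F$ that kills $N$ but not $v$. It lifts to the linear form $h : b \mapsto (\pi^n \bar{h}(\pi^{-n} b))_{n \geq 0}$, with values in $\varprojlim F/\pi^n o_F = F$.
\end{proof}

\begin{lemm}
\label{hE}
Let $h : \Cp \to F$ be $F$-linear with $h(o_{\Cp}) \subset o_F$. The series $h(E)$, obtained by applying $h$ to the coefficients of $E$, belongs to $M$.
\end{lemm}

\begin{proof}
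As $\eta$ runs through the roots of $[\pi]$, $\kappa_\eta$ runs through the characters of $o_F/\pi o_F$. Hence $\sum_\eta E(X \oplus \eta) = E(X) \sum_\eta \kappa_\eta(1) = 0$, that is, $\psi(E) = 0$. Write $E = \sum_{i=0}^{q-1} X^i \phi(E_i)$. On power series, $h$ is $o_F \dcroc{X}$-linear and commutes with $\phi$, so \eqref{eqproj} gives
\[ \psi(h(E)) = \sum_{i=0}^{q-1} \psi(X^i) \, h(E_i) = h(\psi(E)) = 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of theorem A]
The first equality is theorem \ref{measure}. For the second, let $\lambda : F[T] \to F$ be a linear form with $\lambda(\Pol(M)) \subset o_F$. By lemma \ref{separ}, it suffices to show that $\lambda(\Int) \subset o_F$. Extend $\lambda$ to a $\Cp$-linear form on $\Cp[T]$. Applying it to the identity $\sum_n c_{E,n}(T) X^n = \exp(T \Omega t)$ gives a series
\[ f_\lambda = \sum_{n \geq 0} \lambda(c_{E,n}) X^n = \sum_{r \geq 0} \lambda(T^r) \frac{(\Omega t)^r}{r!}. \]

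For every $h$ as in lemma \ref{hE}, we have $h(\lambda(c_{E,n})) = \lambda(c_{h(E),n}) \in o_F$. Lemma \ref{separ}, applied to $o_{\Cp} \subset \Cp$, shows that $f_\lambda \in o_{\Cp} \dcroc{X}$. The Galois action of theorem \ref{st} fixes $\Omega t$, and hence fixes $f_\lambda$. Therefore $f_\lambda \in \Lambda_F(\frX)$, and $f_\lambda = \hat\nu$ for some $\nu \in o_F \dcroc{o_F}$ by theorem \ref{measure}.

On the other hand $\hat\nu = f_\nu$, because $\kappa_z = \sum_n c_{E,n} z^n$ uniformly on $o_F$. Comparing the coefficients of $t^r$ in $f_\lambda = f_\nu$ shows that $\lambda = \nu$ on $F[T]$. Since $\nu(\Int) \subset o_F$, we are done.
\end{proof}

\section{Pol and Int modulo $\pi$}
\label{secmod}

Here $F$ is arbitrary, and the previous two sections are not used. We need Kaplansky's form of the Stone--Weierstrass theorem \cite{Kap50}: if $S$ is a profinite set and $L$ is a complete non-archimedean field, then a unital $L$-subalgebra of $C^0(S,L)$ that separates points is dense.

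\begin{lemm}
\label{unit}
The module $M$ contains a unit of $o_F \dcroc{X}$.
\end{lemm}

\begin{proof}
By \eqref{eqproj}, the series $f = \phi(\psi(X^{q-1})) - (q/\pi) X^{q-1}$ lies in $M$. Each of the $q-1$ nonzero roots $\eta$ of $[\pi]$ satisfies $\eta^{q-1}/\pi \equiv -1 \bmod \MM_{\Cp}$, so $f(0) = \sum_\eta \eta^{q-1}/\pi$ is a unit.
\end{proof}

\begin{proof}[Proof of theorem B]
Since $\Int/\pi\Int$ injects into $C^0(o_F,k)$, it suffices to prove that a $k$-linear form $\nu$ on $C^0(o_F,k)$ that kills the image of $\Pol(M)$ is zero. Let $L = k(\!(X)\!)$. Applied to each coefficient, $\nu$ extends to a continuous $L$-linear form on $C^0(o_F,L)$, which kills the function $a \mapsto f([a](X)) \bmod \pi$ for every $f \in M$.

Let $f \in M$ be a unit, as in lemma \ref{unit}. By \eqref{eqproj}, we have $f \cdot \phi(X^j) \in M$ for all $j \geq 0$. Hence $\nu$ kills $\alpha \cdot L[\beta]$, where
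\[ \alpha(a) = f([a](X)) \bmod \pi, \qquad \beta(a) = [\pi a](X) \bmod \pi. \]
The function $\alpha$ is invertible in $C^0(o_F,L)$. The function $\beta$ is injective, because $[b](X) \not\equiv 0 \bmod \pi$ when $b \neq 0$. By Kaplansky's theorem, $\alpha \cdot L[\beta]$ is dense in $C^0(o_F,L)$, so $\nu = 0$.
\end{proof}

\end{document}
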